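\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wM}{\widetilde{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Finiteness of holonomy groups]{Finiteness of holonomy groups\\
of closed Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Bieberbach's finiteness theorem for holonomy groups from flat
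manifolds to all closed Riemannian manifolds, and to complete manifolds of
finite volume. The closure of the holonomy group has at most $C(n)$ components,
and only finitely many compact holonomy groups occur in each dimension. Under a
lower Ricci curvature bound and an upper diameter bound, with no lower bound on
the volume, there are only finitely many holonomy groups, compact or not. The
Calabi-Yau factors are controlled by the recently established index theorem of
birational geometry, and the Euclidean factor by an integral representation
whose eigenvalues are bounded by a volume ratio.
\end{abstract}

\maketitle

\section{Introduction}
A basic problem in Riemannian geometry is to decide which subgroups of $O(n)$
are holonomy groups of closed $n$-manifolds (see Chapter 10 of~\cite{Besse}).
For simply connected manifolds, the work of Cartan, de Rham and
Berger~\cite{Berger} leaves a finite list in each dimension. For flat manifolds,
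where all holonomy comes from the fundamental group, the list is finite by
Bieberbach~\cite{Bieberbach}. Much less is known between these two extremes.
Cheeger-Gromoll~\cite{CG} proved that the holonomy group is compact when the
Ricci curvature is nonnegative. Wilking~\cite{Wilking} found closed manifolds
with noncompact holonomy and described their structure. McInnes~\cite{McInnes}
listed the possible groups for locally irreducible Ricci-flat manifolds.
However, as Ammann-Kr\"oncke-Weiss-Witt~\cite{AKWW} point out, the holonomy of a
locally reducible Ricci-flat manifold need not be a product of groups from that
list, and it is difficult to determine. It is thus natural to ask whether the
finiteness found at the two extremes holds in general.

A second reason to ask comes from collapsing. Closed $n$-manifolds with Ricci
curvature bounded below and diameter bounded above have infinitely many
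fundamental groups once the volume is allowed to tend to zero. The full holonomy
group, modulo the restricted one, is a quotient of the fundamental group, and
one would like to know whether it can degenerate as well.

We answer both questions. Write $\Hol(M)\subset O(n)$ for the full holonomy
group, which is defined up to conjugation, and $\overline{\Hol}(M)$ for its
closure. All manifolds are connected and have no boundary.

\begin{theorem}\label{thm: main}
For each $n$ there is a constant $C(n)$ such that for every complete Riemannian
$n$-manifold $M$ of finite volume, in particular for every closed one,
\begin{align}\label{eqn: main}
\#\,\pi_0\big(\overline{\Hol}(M)\big)\ \le\ C(n).
\end{align}
Moreover, up to conjugation, only finitely many compact subgroups of $O(n)$ are
holonomy groups of such manifolds.
\end{theorem}

\begin{remark}
No curvature condition is imposed. By \eqref{eqn: main}, $M$ has a normal cover
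of degree at most $C(n)$ whose holonomy group has connected closure. For a
closed flat manifold this is its covering by a torus.
\end{remark}

Noncompact holonomy groups do come in infinite families, and so do their
closures (see Subsection~\ref{sub: examples}). One scale invariant bound
removes these families. For a closed manifold $M$ with universal cover $\wM$,
let
\begin{align*}
\Ent(M)\ :=\ \lim_{r\to\infty}\frac1r\log|B_{\wM}(p,r)|
\end{align*}
be the volume entropy. If $\Ric\ge-(n-1)$, then $\Ent(M)\le n-1$ by volume
comparison.

\begin{theorem}\label{thm: entropy}
For all $n$ and $A$, the holonomy groups of the closed Riemannian $n$-manifolds
with
\begin{align*}
\Ent(M)\,\diam(M)\ \le\ A
\end{align*}
fall into finitely many conjugacy classes in $O(n)$. In particular this holds
for the closed $n$-manifolds with $\Ric\ge-(n-1)$ and $\diam\le D$. Moreover,
there is $\varepsilon(n)>0$ such that $\Hol(M)$ is compact whenever
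$\Ent(M)\diam(M)<\varepsilon(n)$.
\end{theorem}

There is a specific reason why Theorem~\ref{thm: main} does not follow from the
classical structure theory. If $M$ is Ricci-flat K\"ahler, the determinant maps
$\pi_0(\Hol(M))$ onto a cyclic group whose order is the torsion order of the
canonical bundle. So \eqref{eqn: main} contains the index conjecture for smooth
Calabi-Yau varieties, which was settled only in a recent preprint of
OpenAI~\cite{OpenAI}. We use that theorem as an input and do not give a new
proof of it. It is the deepest ingredient of both results. The point of this
note is that it is the only obstacle, even for non-K\"ahler manifolds, for
noncompact holonomy groups, and in the presence of collapsing. It is not needed
for manifolds whose universal cover has no non-flat Ricci-flat K\"ahler de Rham
factor, nor for the last assertion of Theorem~\ref{thm: entropy}.

Let us outline the estimates. A deck transformation $\gamma$ contributes to the
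holonomy a rotation $\rho(\gamma)$ of the Euclidean de Rham factor of $\wM$, and
a class $\sigma(\gamma)$ modulo the holonomy of the other factors. For the
latter we find an exponent depending only on the dimension
(Proposition~\ref{prop: nonflat}):
\begin{align*}
\sigma(\gamma)^{a(n)}\ =\ 1.
\end{align*}
The rotation $\rho(\gamma)$ may have infinite order. But $\rho$ is contained in
an integral representation $\alpha$ of rank at most $n$
(Proposition~\ref{prop: integral}); the link with integral representations goes
back to Wilking~\cite{Wilking}. These two facts bound the exponent of
$\pi_0(\overline{\Hol}(M))$, and Jordan's theorem then bounds its order.

For Theorem~\ref{thm: entropy} we also need the size of the eigenvalues
$\lambda$ of $\alpha(\gamma)$, most of which are invisible on the Euclidean
factor. Counting disjoint unit balls gives (Proposition~\ref{prop: eigenvalue})
\begin{align*}
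c\,|\lambda|^m\ \le\ \frac{|B_{\wM}(p,\,2m\,d(p,\gamma p)+c')|}{|B_{\wM}(p,1)|}
\qquad\text{for all } m\ge1.
\end{align*}
The constants $c,c'$ and the volume of the unit ball are not uniform, but they
all disappear when we take $m$-th roots. Hence short loops have only finitely
many characteristic polynomials, however collapsed $M$ is, and finitely many
traces determine the holonomy.

The note is organized as follows. Section 2 collects the results that we quote.
Section 3 passes from exponents to orders. Sections 4 and 5 treat the non-flat
factors and the Euclidean factor, respectively. The two theorems are proved in
Section 6, and Section 7 discusses their sharpness.

\section{Background}
Throughout, $M=\wM/\Gamma$ is a complete Riemannian $n$-manifold of finite
volume, $\wM$ is its universal cover, and $p\in\wM$ is a base point. The
identity component of a Lie group $G$ is denoted by $G^0$.

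\subsection{Holonomy and the de Rham splitting}\label{sub: holonomy}
We refer to Chapter 10 of~\cite{Besse} for the facts in this subsection. Let $Y$
be a complete simply connected manifold with base point $y$. Its holonomy group
$H_Y\subset SO(T_yY)$ is compact and connected. Let $W_Y$ be the compact Lie
group obtained by dividing the normalizer of $H_Y$ in $O(T_yY)$ by $H_Y$. There
is a homomorphism
\begin{align}\label{eqn: sigma}
\sigma_Y:\Isom(Y)\to W_Y,\qquad \sigma_Y(g):=[P_c^{-1}\circ dg_y],
\end{align}
where $P_c$ is parallel transport along any path $c$ from $y$ to $gy$.

By the theorem of de Rham,
\begin{align*}
\wM=E\times N,\qquad E=\R^k,\qquad N=N_1\times\cdots\times N_s,
\end{align*}
with each $N_j$ irreducible and non-flat. We have
$\Isom(\wM)=\Isom(E)\times\Isom(N)$, and isometries of $N$ permute the factors
$N_j$. Put $H:=H_N=\prod_jH_{N_j}$ and $W:=W_N$. Let
\begin{align*}
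\rho:\Gamma\to O(k),\qquad \sigma:\Gamma\to W
\end{align*}
be the linear part of the action on $E$, and $\sigma_N$ applied to the action on
$N$. Lifting loops to $\wM$ shows that
\begin{align}\label{eqn: hol}
\Hol(M)=\big\{(\rho(\gamma),x)\in O(k)\times O(n-k)\ :\ \gamma\in\Gamma,\
x\text{ represents }\sigma(\gamma)\big\}.
\end{align}

We use the classification of Cartan and Berger in the following form.

\begin{proposition}[Irreducible holonomy]\label{prop: Berger}
In each dimension there are finitely many conjugacy classes of groups $H_Y$. If
$Y$ is irreducible and non-flat, then either $W_Y$ is finite, or $Y$ is
Ricci-flat K\"ahler and $H_Y$ is $SU(m)$ with $m\ge3$ or $Sp(m)$ with $m\ge1$.
\end{proposition}

To see the dichotomy, suppose that $W_Y$ is infinite. Then the Lie algebra of
the centralizer of $H_Y$ contains a complex structure $I$ that is not in the
holonomy algebra $\mathfrak h$. By Schur's lemma the center of $\mathfrak h$
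lies in $\R I$, so it vanishes. Thus $\mathfrak h$ is semisimple and lies in the
special unitary algebra of $I$. So $Y$ is Ricci-flat K\"ahler, and Berger's list
leaves only the two stated cases.

\subsection{The index theorem}
The main theorem of~\cite{OpenAI} bounds the index of projective
semi-log-canonical log Calabi-Yau pairs whose dimension and finite set of
rational boundary coefficients are fixed. We need only smooth varieties with
empty boundary.

\begin{theorem}[\cite{OpenAI}]\label{thm: index}
For each $d$ there is an integer $I(d)\ge1$ with the following property. If $Z$
is a smooth connected complex projective variety of dimension $d$ and some
positive power of $K_Z$ is trivial, then $K_Z^{\otimes I(d)}$ is trivial.
\end{theorem}

The result is stated in~\cite{OpenAI} for $d\ge4$. The cases $d\le3$ were known
earlier, and they also follow by taking products with elliptic curves.

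\subsection{Lattices in Lie groups}
The following are theorems of Auslander, Mostow and Malcev; see, in this order,
Theorem 8.24, Chapter III and Chapter II of~\cite{Raghunathan}.

\begin{proposition}\label{prop: lattices}
\leavevmode
\begin{enumerate}
\item Let $R$ be a closed connected solvable normal subgroup of a Lie group $G$,
and let $\Delta\subset G$ be a discrete subgroup. Then the closure of the image
of $\Delta$ in $G/R$ has solvable identity component.
\item A lattice in a connected solvable Lie group meets the nilradical in a
cocompact lattice of the nilradical.
\item If $\Delta$ is a lattice in a simply connected nilpotent Lie group, then
the $\Z$-span of $\log\Delta$ is a lattice of full rank in the Lie algebra.
\end{enumerate}
\end{proposition}

Recall also that a connected nilpotent Lie group has a unique maximal compact
subgroup. It is a central torus, and the quotient by it is simply connected.

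\section{A uniform bound for component groups}
Our geometric arguments treat one deck transformation at a time, so they bound
exponents. In this section we convert such bounds into bounds on orders. Let
$J(n)$ be Jordan's constant: every finite subgroup of $GL_n(\mathbb C)$ has an
abelian subgroup of index at most $J(n)$, see~\cite[\S36]{CR}.

\begin{lemma}\label{lem: exponent}
Let $K\subset O(n)$ be a compact subgroup such that $x^e\in K^0$ for all
$x\in K$. Then $\#(K/K^0)\le J(n)e^n$.
\end{lemma}

\begin{proof}
Some finite subgroup $F\subset K$ meets every component. This is well known
(compare~\cite{BS}), and we recall the reason. Let $T$ be a maximal torus of
$K^0$. Its normalizer $N_K(T)$ meets every component of $K$, since the maximal
tori of $K^0$ are conjugate. It is an extension of a finite group $\Phi$ by $T$.
The extension class in $H^2(\Phi,T)$ is killed by $q=\#\Phi$. As $T$ is
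divisible, the class comes from $H^2(\Phi,T[q])$, where $T[q]$ is the finite
group of $q$-torsion points. This gives a finite subgroup $F\subset N_K(T)$ that
maps onto $\Phi$, and hence onto $K/K^0$.

Now $F$ has an abelian subgroup of index at most $J(n)$. That subgroup is
diagonalizable over $\mathbb C$, so it is generated by $n$ elements. Its image
in $K/K^0$ therefore has order at most $e^n$.
\end{proof}

\begin{lemma}\label{lem: rigid}
A compact Lie group $G$ has only finitely many conjugacy classes of subgroups of
a given finite order.
\end{lemma}

\begin{proof}
There are finitely many abstract groups $F$ of that order. For each of them
$\mathrm{Hom}(F,G)$ is compact. Its $G$-orbits are open by Weil's local
rigidity~\cite{Weil}, because $H^1(F,\mathfrak g)=0$.
\end{proof}

A number field of degree at most $n!$ contains roots of unity of bounded order
only. Let $w(n)$ be a common multiple of all these orders.

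\begin{lemma}\label{lem: cyclic}
Let $B\in O(k)$, and suppose that the eigenvalues of $B$ are among the roots of
a nonzero rational polynomial of degree at most $n$. Let $Z$ be the closure of
the group generated by $B$. Then $B^{w(n)}\in Z^0$.
\end{lemma}

\begin{proof}
After diagonalizing $B$, the group $Z$ is a closed subgroup of $U(1)^k$, and
each character $\chi$ of $Z$ extends to $U(1)^k$. So $\chi(B)$ is a monomial in
the eigenvalues of $B$. It lies in the splitting field of the polynomial, which
has degree at most $n!$. If $\chi$ is trivial on $Z^0$, then $\chi(B)$ is a root
of unity, and hence $\chi(B^{w(n)})=1$. These characters separate the points of
$Z/Z^0$.
\end{proof}

\section{Estimating the holonomy of the non-flat factors}
In this section we bound the exponent of $\sigma(\Gamma)$. By
Proposition~\ref{prop: Berger}, only the Ricci-flat factors require an argument.

\subsection{Compactness of the Ricci-flat factors}
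For closed $M$ the next lemma is the argument of Cheeger-Gromoll~\cite{CG}, also
used in~\cite{Wilking}. A Busemann function extends it to finite volume.

\begin{lemma}\label{lem: compact}
Every Ricci-flat factor $Y=N_j$ is compact, and $\Isom(Y)$ is finite.
\end{lemma}

\begin{proof}
Put $G=\Isom(Y)$ and fix $y\in Y$. We first show that $Y/G$ is compact.
Otherwise there are points $q_i$ with $d(y,Gq_i)\to\infty$. The functions
\begin{align*}
b_i:=d(y,Gq_i)-d(\,\cdot\,,Gq_i)
\end{align*}
are $G$-invariant and $1$-Lipschitz. They vanish at $y$, and they equal $1$
somewhere on $\partial B(y,1)$. By Laplacian comparison,
$\Delta b_i\ge-(n-1)/d(\,\cdot\,,Gq_i)$ weakly off $Gq_i$. So a subsequence
converges to a nonconstant, $G$-invariant, $1$-Lipschitz subharmonic function
$b$.

Let $\Gamma_1\subset\Gamma$ be the finite index subgroup preserving every
factor. Then $b$, viewed as a function on $\wM$, descends to the complete finite
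volume manifold $M_1=\wM/\Gamma_1$. Any $1$-Lipschitz subharmonic function $u$
on $M_1$ is harmonic. Indeed, take compactly supported cut-off functions
$\chi_r\uparrow1$ with $|\nabla\chi_r|\le1/r$. Then
\begin{align*}
\int_{M_1}\chi_r\,\Delta u\ =\ -\int_{M_1}\langle\nabla\chi_r,\nabla u\rangle
\ \le\ \frac{|M_1|}{r}\ \to\ 0 .
\end{align*}
In particular $\max\{b,\frac12\}$ is harmonic. It is nonconstant and attains its
minimum, which is impossible.

So $Y/G$ is compact. If $Y$ were noncompact, we could move the midpoints of long
minimal geodesics into a fixed compact set and obtain a line. By the splitting
theorem~\cite{CG}, this contradicts irreducibility. Finally, Killing fields on a
compact Ricci-flat manifold are parallel, so they vanish on $Y$. Hence the
compact Lie group $\Isom(Y)$ is finite.
\end{proof}

\subsection{Upper bound of the exponent}
We first restate the index theorem in terms of automorphisms. The passage
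through an elliptic curve is standard; see for instance~\cite{ETW}.

\begin{lemma}\label{lem: character}
Let $Y$ be a projective manifold of complex dimension $d$ with a nowhere
vanishing holomorphic $d$-form $\Omega$. If $g$ is an automorphism of finite
order and $g^*\Omega=\zeta\Omega$, then $\zeta^{I(d+1)}=1$.
\end{lemma}

\begin{proof}
Let $\tau$ be a translation of an elliptic curve $C$, of the same order as $g$.
The group generated by $(g,\tau)$ acts freely on $Y\times C$, so the quotient
$Z$ is a smooth projective variety. The sections of $K_Z^{\otimes j}$ are the
invariant constant multiples of $(\Omega\wedge dz)^{\otimes j}$. Thus
$K_Z^{\otimes j}$ is trivial exactly when $\zeta^j=1$. Now apply
Theorem~\ref{thm: index}.
\end{proof}

\begin{proposition}[Exponent on the non-flat factors]\label{prop: nonflat}
There is an integer $a(n)\ge1$ such that $\sigma(\gamma)^{a(n)}=1$ for all
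$\gamma\in\Gamma$. Moreover,
\begin{align}\label{eqn: F}
\#\,\sigma(\Gamma)\ \le\ J(n)\,a(n)^n .
\end{align}
\end{proposition}

\begin{proof}
The element $\gamma^{n!}$ preserves every factor. So for the first claim it is
enough to bound the order of $\sigma_Y(g)$ in terms of $n$, for $Y=N_j$ and
$g\in\Isom(Y)$. If $W_Y$ is finite, this follows from the finiteness of the list
in Proposition~\ref{prop: Berger}. In the two remaining cases $Y$ is compact and
$g$ has finite order, by Lemma~\ref{lem: compact}. By Bochner's formula, all
holomorphic forms on $Y$ are then parallel.

\emph{The case $H_Y=SU(m)$, $m\ge3$.} The only parallel complex structures are
$\pm I$, so $g^2$ is holomorphic. Since $SU(m)$ fixes no $(2,0)$-form, we have
$H^{2,0}(Y)=0$, and $Y$ is projective by Kodaira's theorem. By
Lemma~\ref{lem: character}, $g^{2I(m+1)}$ preserves both the complex structure
and the parallel volume form. The linear map in \eqref{eqn: sigma} associated
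with this isometry therefore lies in $SU(m)$. That is,
$\sigma_Y(g)^{2I(m+1)}=1$.

\emph{The case $H_Y=Sp(m)$.} The parallel endomorphisms of $TY$ form a
quaternion algebra, on which $g$ acts by an automorphism. So $g$ rotates the
sphere of parallel complex structures, and $\sigma_Y(g)^j=1$ exactly when the
$j$-th power of this rotation is trivial. Suppose that the rotation is
nontrivial, and give $Y$ a complex structure on its axis. Then $g$ is
holomorphic. The space $H^{2,0}(Y)$ is spanned by the holomorphic symplectic
form $\eta$, and $g^*\eta=\zeta\eta$, where $\zeta\ne1$ has the same order as
the rotation.

By an argument of Beauville~\cite{Beauville}, this complex structure is
projective. Indeed, as $\zeta\ne1$, the subspace
$H^2(Y,\R)^g=H^2(Y,\Q)^g\otimes\R$ lies in $H^{1,1}$. It contains the K\"ahler
class, and hence also a rational K\"ahler class. Lemma~\ref{lem: character},
applied to $\Omega=\eta^m$, now gives $\zeta^{mI(2m+1)}=1$.

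This proves the first claim. The closure of $\sigma(\Gamma)$ is thus a compact
Lie group of finite exponent, so it is finite. Its preimage in $O(n-k)$ is a
compact group with identity component $H$, and Lemma~\ref{lem: exponent} gives
\eqref{eqn: F}.
\end{proof}

\begin{remark}\label{rem: finite}
The finiteness of $\sigma(\Gamma)$, without a uniform bound, already follows
from Proposition~\ref{prop: Berger} and Lemma~\ref{lem: compact}. So by
\eqref{eqn: hol}, $\Hol(M)$ is compact whenever $\rho(\Gamma)$ is finite, as
observed in~\cite{Wilking}.
\end{remark}

\section{Estimating the holonomy of the Euclidean factor}
The group $\Gamma$ need not contain any translation of $E$, and $\rho(\Gamma)$
need not preserve a lattice in $E$. In this section we enlarge $E$ to a
nilpotent group of isometries that does meet $\Gamma$ in a lattice. We then
estimate the action of $\Gamma$ on that lattice.

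\subsection{An integral representation of bounded rank}
For closed manifolds, Wilking~\cite{Wilking} characterized the representations
$\rho$ algebraically, and the integrality below is in essence due to him. We
give a proof because we need the bound on the rank, the case of finite volume,
and the construction itself.

\begin{proposition}\label{prop: integral}
There is a closed connected nilpotent subgroup $U\subset\Isom(\wM)$, normalized
by $\Gamma$, with the following properties. Let $T$ be its maximal compact
subgroup, let $\mathfrak v$ be the Lie algebra of $U/T$, and let
$\alpha:\Gamma\to GL(\mathfrak v)$ be induced by conjugation. Then
\begin{enumerate}
\item $\dim\mathfrak v\le n$;
\item $\alpha(\Gamma)$ preserves a lattice of full rank in $\mathfrak v$;
\item $\rho$ is a subrepresentation of $\alpha$.
\end{enumerate}
In particular, the eigenvalues of $\rho(\gamma)$ are roots of the characteristic
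polynomial of $\alpha(\gamma)$, which is monic, integral, and of degree at most
$n$.
\end{proposition}

\begin{proof}
Identify $E$ with its group of translations. It is a closed normal subgroup of
$\Isom(\wM)$, with quotient $O(k)\times\Isom(N)$. Let $Q$ be the closure of the
image of $\Gamma$ in this quotient, and let $L\supset\Gamma$ be the preimage of
$Q$ in $\Isom(\wM)$. By Proposition~\ref{prop: lattices}(1), $Q^0$ is solvable.
Hence so is $L^0$.

We claim that $\Gamma$ is a lattice in $L$. Let $\mu$ be a left Haar measure on
$L$, and let $\Omega\subset L$ be a measurable fundamental domain for the left
action of $\Gamma$. Fix a continuous compactly supported function $\varphi\ge0$
on $\wM$ with integral one, and put
\begin{align*}
\Phi(x):=\int_L\varphi(g^{-1}x)\,d\mu(g).
\end{align*}
Since $L$ acts properly, $\Phi$ is continuous. It is $L$-invariant and vanishes
outside $L\cdot\operatorname{supp}\varphi$, so it is bounded. Unfolding the
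integral over $\Gamma$, we get
\begin{align*}
\mu(\Omega)\ =\ \int_\Omega\int_{\wM}\varphi(g^{-1}x)\,dV(x)\,d\mu(g)
\ =\ \int_M\Phi\,dV\ \le\ |M|\sup\Phi\ <\ \infty .
\end{align*}
Right translates of $\Omega$ are also fundamental domains, so they have the same
finite measure. Thus $L$ is unimodular, and the claim follows.

As $L^0$ is open in $L$, the group $\Gamma\cap L^0$ is a lattice in $L^0$. Let
$U$ be the nilradical of $L^0$. By Proposition~\ref{prop: lattices}(2),
$\Gamma\cap U$ is a cocompact lattice in $U$. Since $T$ is compact, its image
$\Delta$ in the simply connected group $U/T$ is again a lattice. Conjugation by
$\Gamma$ preserves $U$, $T$ and $\Gamma\cap U$. So it preserves the $\Z$-span of
$\log\Delta$, and Proposition~\ref{prop: lattices}(3) gives (2).

The stabilizer of $p$ in $U$ is compact, so it lies in $T$. Hence
$\dim U/T\le\dim(U\cdot p)\le n$, which is (1).

Finally, $E$ is a connected abelian normal subgroup of $L^0$, so $E\subset U$.
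The intersection $E\cap T$ is a compact subgroup of $\R^k$, so it is trivial.
Therefore the Lie algebra of $E$ embeds equivariantly in $\mathfrak v$.
Conjugation by $\gamma$ acts on translations by $\rho(\gamma)$, which gives (3).
\end{proof}

\subsection{Upper bound of the eigenvalues}
An expanding eigenvalue of $\alpha(\gamma)$ places exponentially many separated
points of the orbit $U\cdot p$ in a ball of linearly growing radius. We count
them by volume, in the manner of Milnor~\cite{Milnor}.

\begin{proposition}\label{prop: eigenvalue}
Suppose that $M$ is closed. For every $\gamma\in\Gamma$ and every complex
eigenvalue $\lambda$ of $\alpha(\gamma)$,
\begin{align}\label{eqn: eigenvalue}
\log|\lambda|\ \le\ 2\Ent(M)\,d(p,\gamma p).
\end{align}
\end{proposition}

\begin{proof}
We may assume $|\lambda|>1$. Put $\ell=d(p,\gamma p)$ and fix a norm on
$\mathfrak v$. There is an invariant line or plane in $\mathfrak v$ on which
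$\alpha(\gamma)$ is conjugate to $|\lambda|$ times an isometry. So there are
$\bar X\in\mathfrak v$ and $c_0>0$ with
\begin{align*}
\|\alpha(\gamma)^m\bar X\|\ \ge\ c_0|\lambda|^m\qquad\text{for all } m\ge1 .
\end{align*}
Lift $\bar X$ to an element $X$ of the Lie algebra of $U$. For $t\in[0,1]$ put
$g_t:=\gamma^m\exp(tX)\gamma^{-m}\in U$. By the triangle inequality,
\begin{align*}
d(p,g_tp)\ \le\ 2m\ell+\ell_0,\qquad
\ell_0:=\max_{0\le t\le1}d(p,\exp(tX)p).
\end{align*}

The set $\{g\in U: d(p,gp)\le2\}$ is compact, and the exponential map of $U/T$
is a diffeomorphism. So there is $b>0$ such that the image in $U/T$ of each
element of this set has a logarithm of norm less than $b$. On the other hand,
the image of $g_t^{-1}g_{t'}$ has logarithm $(t'-t)\alpha(\gamma)^m\bar X$.
Therefore
\begin{align*}
|t-t'|\ \ge\ \frac{b}{c_0|\lambda|^m}\quad\Longrightarrow\quad
d(g_tp,g_{t'}p)>2 .
\end{align*}
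We obtain at least $c_0|\lambda|^m/b$ disjoint balls $B(g_tp,1)$. Each is
isometric to $B(p,1)$, and all are contained in $B(p,2m\ell+\ell_0+1)$. Hence
\begin{align*}
\frac{c_0}{b}\,|\lambda|^m\ \le\ \frac{|B(p,2m\ell+\ell_0+1)|}{|B(p,1)|}.
\end{align*}
The numbers $c_0$, $b$ and $\ell_0$ do not depend on $m$. Take logarithms,
divide by $m$, and let $m\to\infty$.
\end{proof}

\section{Counting the holonomy groups}
We now combine the estimates of the last two sections.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Put $K=\overline{\Hol}(M)$, $a=a(n)$ and $w=w(n)$. Let $h\in\Hol(M)$ correspond
to $\gamma\in\Gamma$ as in \eqref{eqn: hol}. By Proposition~\ref{prop: nonflat},
\begin{align*}
h^a=(\rho(\gamma^a),x)\qquad\text{with } x\in H .
\end{align*}
The connected group $\{1\}\times H$ lies in $\Hol(M)$, so
$(\rho(\gamma^a),1)\in\Hol(M)$. By Proposition~\ref{prop: integral} and
Lemma~\ref{lem: cyclic}, the $w$-th power of this element lies in the identity
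component of the closed group that it generates, and hence in $K^0$. It follows
that
\begin{align*}
h^{aw}=(\rho(\gamma^a),1)^w\,(1,x^w)\ \in\ K^0 .
\end{align*}
Every component of $K$ meets $\Hol(M)$, so the exponent of $K/K^0$ divides $aw$.
Lemma~\ref{lem: exponent} gives \eqref{eqn: main} with
\begin{align*}
C(n)=J(n)\,\big(a(n)\,w(n)\big)^n .
\end{align*}

Now suppose that $\Hol(M)=K$ is compact. Then $K/(\{1\}\times H)$ is a countable
compact Lie group, so it is finite, and $K^0=\{1\}\times H$. By
Proposition~\ref{prop: Berger} there are finitely many possibilities for $K^0$
up to conjugation. Once $K^0$ is fixed, $K$ is determined by the subgroup
$K/K^0$ of the compact Lie group $N_{O(n)}(K^0)/K^0$. This subgroup has order at
most $C(n)$, and Lemma~\ref{lem: rigid} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: entropy}]
We may fix the dimension $k$ of the Euclidean factor. Let $D=\diam(M)$. The
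finite symmetric set
\begin{align*}
S:=\{\gamma\in\Gamma\ :\ d(p,\gamma p)\le3D\}
\end{align*}
generates $\Gamma$. If $\gamma$ is a word of length at most $l$ in $S$, then by
\eqref{eqn: eigenvalue} every eigenvalue $\lambda$ of $\alpha(\gamma)$ satisfies
\begin{align}\label{eqn: words}
\log|\lambda|\ \le\ 6\,l\,\Ent(M)\,D\ \le\ 6\,lA .
\end{align}
There are finitely many monic integral polynomials of degree at most $n$ whose
roots have modulus at most $e^{6lA}$. By Proposition~\ref{prop: integral},
$\tr\rho(\gamma)$ therefore lies in a finite set $\mathcal T_l$ that depends
only on $n$, $A$ and $l$.

We first bound the size of $\rho(S)$. For $B\ne B'$ in $\rho(S)$, the
Hilbert-Schmidt distance satisfies
\begin{align*}
0\ <\ \|B-B'\|^2\ =\ 2k-2\tr(B^{-1}B')\ \in\ 2k-2\mathcal T_2 .
\end{align*}
So $\rho(S)$ is uniformly separated in the compact group $O(k)$, and it has at
most $r=r(n,A)$ elements. List them, with repetitions if necessary, as a tuple
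$\mathbf B\in O(k)^r$.

Next we show that $\mathbf B$ lies in one of finitely many conjugacy classes.
Suppose that two tuples $\mathbf B,\mathbf B'\in O(k)^r$ satisfy
$\tr u(\mathbf B)=\tr u(\mathbf B')$ for every word $u$. They then define
semisimple representations of the free group with the same character. These
representations are isomorphic, and by polar decomposition they are conjugate in
$O(k)$. Writing inverses as transposes, each difference
$\tr u(\mathbf B)-\tr u(\mathbf B')$ is a polynomial in the matrix entries. By
Hilbert's basis theorem, the words of length at most some $l(k,r)$ already
generate the ideal of all these polynomials. For our tuples, the traces of those
words lie in the finite set $\mathcal T_{l(k,r)}$. This proves the claim.

For the non-flat factors, Proposition~\ref{prop: Berger}, the bound
\eqref{eqn: F} and Lemma~\ref{lem: rigid} leave finitely many pairs
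$(H,\sigma(\Gamma))$ up to conjugation in $O(n-k)$. So after conjugating in
$O(k)\times O(n-k)$, the triple $(\rho(S),H,\sigma(\Gamma))$ belongs to a finite
list. By \eqref{eqn: hol}, $\Hol(M)$ is determined by $H$ and by the subgroup of
$O(k)\times W$ generated by
\begin{align*}
\{(\rho(\gamma),\sigma(\gamma)):\gamma\in S\}\ \subset\
\rho(S)\times\sigma(\Gamma).
\end{align*}
The set on the right has finitely many subsets. This proves the finiteness
statement.

For the last assertion, take $A=1$ and consider the resulting finite list of
conjugacy classes of tuples $\mathbf B$, for all $k\le n$. By Schur's theorem, a
finitely generated linear torsion group is finite, see~\cite[\S36]{CR}. So there
is $l_0=l_0(n)\ge1$ such that each tuple in the list that generates an infinite
group has a word of length at most $l_0$ and of infinite order. By Kronecker's
theorem and the finiteness of integral polynomials used above, there is also
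$\delta=\delta(n)>0$ such that every nonzero algebraic integer of degree at most
$n$ is either a root of unity or has a conjugate of modulus at least $e^\delta$.

Suppose that $\Ent(M)D\le1$ and that $\rho(\Gamma)$ is infinite. Then for some
word $\gamma$ of length at most $l_0$ in $S$, the matrix $\rho(\gamma)$ has an
eigenvalue that is not a root of unity. All its conjugates are eigenvalues of
$\alpha(\gamma)$, so \eqref{eqn: words} gives $\delta\le6\,l_0\Ent(M)D$. Thus
$\rho(\Gamma)$ is finite if
\begin{align*}
\Ent(M)\,D\ <\ \varepsilon(n):=\min\Big\{1,\frac{\delta}{6\,l_0}\Big\},
\end{align*}
and then $\Hol(M)$ is compact by Remark~\ref{rem: finite}.
\end{proof}

Theorem~\ref{thm: main} also controls isometries, including those with fixed
points.

\begin{corollary}
There is a constant $C'(n)$ such that on every closed Riemannian $n$-manifold
$M$, the isometries that fix all parallel tensor fields form a subgroup of index
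at most $C'(n)$ in $\Isom(M)$.
\end{corollary}

\begin{proof}
Put $K=\overline{\Hol}(M)$. Formula \eqref{eqn: sigma}, used on $M$ itself,
defines a continuous homomorphism $\Isom(M)\to N_{O(n)}(K)/K$. Its kernel fixes
all parallel tensors. By Kostant's theorem~\cite{Kostant}, the covariant
derivative of a Killing field on a closed manifold lies in the holonomy algebra.
So the homomorphism is trivial on $\Isom(M)^0$, and its image is finite. Write
the image as $K'/K$, where $K'\subset O(n)$ is compact with identity component
$K^0$.

Let $x\in K'$ represent the image of an isometry $g$. Let $M_g$ be the mapping
torus of $g$, with the locally product metric. Its holonomy group acts trivially
on the new direction, and is generated by $\Hol(M)$ and $P_c^{-1}\circ dg$.
Therefore
\begin{align*}
K\cup\{x\}\ \subset\ \overline{\Hol}(M_g)\ \subset\ K'.
\end{align*}
By Theorem~\ref{thm: main}, the order of $x$ modulo $K^0$ is at most $C(n+1)$.
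Lemma~\ref{lem: exponent} now bounds $\#(K'/K^0)$, and hence $\#(K'/K)$.
\end{proof}

\section{Discussion}
We close by showing that the hypotheses cannot be dropped, and by describing
what remains open.

\subsection{Necessity of the hypotheses}\label{sub: examples}
Theorem~\ref{thm: main} fails for complete manifolds of infinite volume. The
quotient of $\R^3$ by a screw motion of angle $2\pi/q$ has holonomy group
$\Z/q$.

Without the bound in Theorem~\ref{thm: entropy}, even the closures of holonomy
groups form infinitely many conjugacy classes. This is seen by doubling the
solvmanifold example of Wilking~\cite{Wilking}. Let $B\in SL_4(\Z)$ be the
companion matrix of $x^4-x^3-x^2-x+1$. Its eigenvalues are $\tau^{\pm1}$ and
$e^{\pm i\theta}$, with $\tau>1$ and $\theta/\pi$ irrational. Choose an inner
product on $\R^4$ for which $B$ is the orthogonal sum of a rotation and
$\operatorname{diag}(\tau,\tau^{-1})$, and let $B^t$ be the corresponding
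one-parameter group. For an integer $q\ge1$, give $\R^4\times\R^4\times\R$ the
metric
\begin{align*}
|B^{-t}dx|^2+|B^{-qt}dy|^2+dt^2 .
\end{align*}
Divide by the translations $\Z^8$ and by $(x,y,t)\mapsto(Bx,B^qy,t+1)$. The
quotient $M_q$ is a closed $9$-manifold.

The two rotation planes form a Euclidean factor $\mathbb C^2$ of its universal
cover. The other factor has the metric $dt^2+\sum_{i=1}^4e^{2a_it}dx_i^2$ with
all $a_i\ne0$. Its curvature operator is diagonal with entries $-a_i^2$ and
$-a_ia_j$, so its holonomy group is $SO(5)$. Hence
\begin{align*}
\overline{\Hol}(M_q)\ =\ \{(z,z^q):|z|=1\}\times SO(5).
\end{align*}
These groups are connected, in agreement with \eqref{eqn: main}, and they are
pairwise non-conjugate.

\subsection{The size of the constant}
Singh~\cite{Singh} constructed smooth projective Calabi-Yau varieties whose
index grows doubly exponentially with the dimension. With the Ricci-flat metrics
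of Yau~\cite{Yau}, their holonomy groups have at least that many components. So
the optimal $C(n)$ grows at least doubly exponentially. This is far beyond the
flat case, where the holonomy group embeds in $GL_n(\Z/3)$.

Apart from the numbers $I(d)$, every constant in the proof of
Theorem~\ref{thm: main} can be computed. We have not determined the optimal
$C(n)$, nor the finite lists themselves. It would also be interesting to prove
\eqref{eqn: main} for Ricci-flat manifolds by Riemannian methods alone, since
this would give a new proof of Theorem~\ref{thm: index}.

\end{document}
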